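\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\makeatletter
\let\c@subsection\c@equation
\makeatother
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{exam}[subsection]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Wb}{\overline{\mathcal{W}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\bbss}{\,\backslash\!\backslash\,}
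\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\renewcommand{\Im}{\operatorname{Im}}

\title[Looijenga line bundles for arbitrary structure group]{Looijenga line bundles and gauge groups with arbitrary structure group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rezk obtained Looijenga line bundles from the Borel cohomology of an extended gauge group on a torus, with structure group a $K(\Z,2)$-extension of $U(1)^d$. We compute the result of his construction for every topological group $G$ with finitely generated higher homotopy groups, for every principal bundle, and for tori of every rank. On a $2$-torus it sees exactly the $2$-type of $G$. For a compact Lie group with abelian identity component it yields the moduli of flat bundles, with a line bundle for each level. For every other compact Lie group the semisimple directions collapse. We prove that this is unavoidable: the construction gives the universal homotopy invariant quotient of the Looijenga bundle.
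\end{abstract}

\maketitle

\section{Introduction}

In this note we determine the complex analytic stack that Rezk \cite{Rez} attaches to a topological group through the cohomology of its gauge group on a torus. We then use the answer to decide how much of the theory of Looijenga line bundles for a nonabelian group can be functorial in its classifying space.

\subsection{Elliptic curves from gauge groups}

Let $\Sigma$ be a $2$-torus and $G$ a topological group. Rezk considers the group $\W(G)=\Map(\Sigma,G)\rtimes\Diff(\Sigma)$, its identity component $\W_0(G)$, and its group of components $\Wb(G)$. He forms the stack
\[
\M_G=(\Wb(G)\times\C^\times)\bbss\X_G,
\]
where $\X_G$ is an open subset of $[\Spec H^*(B\W_0(G);\C)]_{\mathrm{an}}$. The trivial group gives the moduli stack $\M$ of elliptic curves, and $U(1)$ gives the universal curve $\mc{E}$. His main theorem \cite[\S3]{Rez} computes $\Wb$, the cohomology ring and the action for the extension of $U(1)^d$ by $K(\Z,2)$ defined by a quadratic form $\phi$. The result is the principal $\C^\times$-bundle $\mc{P}_\phi\to\mc{E}^d$ of the Looijenga line bundle \cite{Loo}. The most general version \cite[\S7]{Rez} treats the trivial bundle for a connected group whose only homotopy groups are $\pi_1$ and $\pi_2$, both finitely generated and free.

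Spong has built equivariant elliptic cohomology along these lines for tori \cite{Spo1} and, following an outline of Rezk, for all compact Lie groups \cite{Spo2}. In the latter work $B\W_0(G)$ is replaced by the system of compact abelian subgroups of the extended gauge groups. The models of Berwick-Evans and Tripathy \cite{BET} and of Bouaziz and Khan \cite{BK} likewise use $G$ as a Lie or algebraic group. To our knowledge, $\M_G$ itself has not been computed in general.

\subsection{Results}

We assume only that $\pi_kG$ is finitely generated for each $k\geq1$. The group may be disconnected, and it may have torsion and infinitely many nonzero homotopy groups.

Our main theorem \eqref{thm:main} gives $\Wb(G)$, the space $\X_G$ and the action by explicit formulas. No evenness hypothesis is needed: the part of the cohomology that enters the construction is always even, generated in degree $2$, and smooth. The same construction applied to a nontrivial bundle is nonempty exactly when the bundle becomes trivial on a finite cover, and we compute it in \eqref{thm:bundles}. It follows that a map of groups induces an equivalence of stacks if and only if it is an isomorphism on $\pi_0$, $\pi_1$ and $\pi_2$. Thus the construction is precisely an invariant of $2$-groups, in keeping with Lurie's notion of $2$-equivariance \cite[\S5]{Lur}. These statements are the rank $2$ case of a theorem for tori of any rank \eqref{thm:general}.

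Write $\wt G$ for the $K(\Z,2)$-extension of $G$ given by a level in $H^4(BG;\Z)$, and $\M(BG)$ for the union of the stacks of all $G$-bundles. Some special cases are
\begin{align*}
\M_{\wt N}&\approx W\bbss\mc{P}_\phi, &&\text{$N$ the normalizer of a maximal torus,}\\
\M(B\wt G)&\approx\text{the Freed--Quinn bundle}, &&\text{$G$ finite,}\\
\M_{U(n)}&\approx\mc{E}, &&n\geq1,\\
\M_{\wt G}&\approx\M\times(\Z/k\bbss *), &&\text{$G$ simple and simply connected, level $k>0$.}
\end{align*}
The last two lines disprove the obvious nonabelian extension of Rezk's theorem, namely that $\M_{\wt G}$ is the Looijenga bundle modulo the Weyl group $W$. Our second theorem \eqref{thm:universal} shows that no other construction with the same functoriality does better. Over each elliptic curve, the coarse space of $\M_{\wt G}$ is the universal quotient of the Looijenga bundle that respects homotopies between maps of classifying spaces.

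Our descriptions have two limits. We compute the cohomology supported at the origin of $\Spec H^*B\Sigma$, which the construction discards, only for the trivial bundle and a compact group with a level \eqref{prop:whole-ring}. For nontrivial bundles we describe the group of components only up to finite kernel and finite index.

\subsection{Sources of the methods}

The vanishing behind these results is of the kind found by Goodwillie \cite{Goo}, who showed that the periodic $S^1$-equivariant rational homology of a free loop space depends only on the fundamental group. For a torus of rank $1$ and simply connected $G$, part (2) of \eqref{thm:general} is a case of his theorem. Sati and Voronov \cite{SV} give Sullivan models for $\Map_0(T,Y)_{hT}$ with $Y$ nilpotent. We need only the homotopy Lie algebra, for which see also \cite{LPSS}. The groups $\pi_0\Map(T,G)$ are Fox's torus homotopy groups \cite{Fox}. The Freed--Quinn bundle was related to elliptic cohomology by Ganter \cite{Gan}, and was obtained from moduli of $2$-group bundles by Berwick-Evans, Cliff and Murray \cite{BCM}. Our example \eqref{exam:finite} is a homotopical counterpart of their result.

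\subsection{Organization}

In \S\ref{sec:stack} we state the calculation for a $2$-torus. We apply it to levels and compact Lie groups in \S\ref{sec:levels}, and prove the universal property in \S\ref{sec:universal}. The calculation itself is proved in \S\S\ref{sec:whitehead}--\ref{sec:rank-two}, which use only the definitions from the earlier sections.

\subsection{Conventions}

Spaces are compactly generated, and groups are well pointed and of CW homotopy type. We model a map $BG\to BG'$ by a homomorphism when convenient. The identity component of $G$ is $G_0$. Cohomology has complex coefficients unless we say otherwise, and $B_\C$ means $B\otimes\C$. We use the Koszul sign rule, with $H^k$ in homological degree $-k$, and $\Sym$ denotes the free graded commutative algebra. As in \cite{Rez}, $g\propto x$ denotes a left action.

\section{The stack of an arbitrary group}
\label{sec:stack}

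\subsection{Extended gauge groups}

Let $L=\Z^r$, $T=L_\R/L$ and $\Aff(T)=T\rtimes GL(L)$. For a principal $G$-bundle $P\to T$, let $\W(P)$ be the group of automorphisms of $P$ that cover an element of $\Aff(T)$. The map $\W(P)\to\Aff(T)$ is a fibration whose kernel is the gauge group $\mc{G}(P)$. Write $\W_0(P)$ for the identity component and $\Wb(P)=\pi_0\W(P)$. The space $B\W(P)$ is the component of $P$ in $\Map(T,BG)_{h\Aff(T)}$, as one sees from the action of $\W(P)$ on the contractible space $\Map_G(P,EG)$; compare \cite[\S2]{AB}. Everything below is therefore functorial in the unbased space $BG$.

The ring $H^*B\W_0(P)$ is an algebra over $H^*BT=\C[t_1,\dots,t_r]$, the ring of functions on $L_\C$. A statement holds \textbf{away from $t=0$} if it holds after inverting $t_i$, for each $i$.

In \S\S\ref{sec:stack}--\ref{sec:universal} we take $r=2$ and write $\Sigma=T$, so that $\Aff(\Sigma)\to\Diff(\Sigma)$ is a homotopy equivalence \cite{EE}. Let $\X=\{t\in\C^2\mid\R t_1+\R t_2=\C\}$, let $\X_P$ be its preimage in $[\Spec H^{\mathrm{even}}B\W_0(P)]_{\mathrm{an}}$, and let $\X_{P,t}$ be the fiber over $t$. Set
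\[
\M_P=(\Wb(P)\times\C^\times)\bbss\X_P,\qquad \M(BG)=\coprod\M_P .
\]
Here $\C^\times$ acts through the grading, and there is one summand for each component of $\Map(\Sigma,BG)_{h\Aff(\Sigma)}$. For the trivial bundle we write $G$ in place of $P$.

\subsection{The trivial bundle}

Put $B=\pi_1G=\pi_2BG$ and $C=\pi_2G=\pi_3BG$. Let $\beta\colon B\otimes B\to C$ be the Whitehead product of $BG$, which is the negative of the Samelson product of $G$. Let $\phi\colon B\to C$ be composition with the Hopf map, with sign chosen so that $\phi(b+b')-\phi(b)-\phi(b')=\beta(b,b')$. These are the conventions of \cite[\S6]{Rez}. We extend $\phi$ to $B_\C$ by $\phi(y)=\frac12\beta(y,y)$.

\begin{thm}\label{thm:main}
Let $G$ be a topological group with $\pi_kG$ finitely generated for all $k\geq1$.
\begin{enumerate}
\item We have $\Wb(G)\approx E\rtimes(\pi_0G\times GL_2(\Z))$, where $E=B\times B\times C$ has the group law
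\[
(m_1,m_2,n)(m_1',m_2',n')=\bigl(m_1+m_1',\;m_2+m_2',\;n+n'+\beta(m_1,m_2')\bigr).
\]
The group $\pi_0G$ acts on $E$ coordinatewise. For $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, the element $A^{-1}\propto(m_1,m_2,n)$ is
\[
\bigl(am_1+cm_2,\;bm_1+dm_2,\;(\det A)n+ab\,\phi(m_1)+cd\,\phi(m_2)+bc\,\beta(m_1,m_2)\bigr).
\]
\item Let $R$ be the coordinate ring of the subscheme
\[
\{(t,y,x)\in\C^2\times B_\C\times C_\C^2\mid\phi(y)+t_1x_1+t_2x_2=0\},
\]
with linear functions in degree $2$. There is a natural map of graded rings $R\to H^*B\W_0(G)$, which is an isomorphism away from $t=0$.
\item This map is equivariant for the following action. For $g\in\pi_0G$ and $A\in GL_2(\Z)$, we have $(g,A)\propto(t,y,x)=(At,gy,gxA^{-1})$. The element $(m_1,m_2,n)\in E$ fixes $t$ and acts by
\begin{align*}
y&\mapsto y+m_1t_1+m_2t_2,\\
x_1&\mapsto x_1-\beta(y,m_1)-\phi(m_1)t_1-nt_2,\\
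x_2&\mapsto x_2-\beta(y,m_2)-\phi(m_2)t_2+\bigl(n-\beta(m_1,m_2)\bigr)t_1.
\end{align*}
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:looijenga}
If $\phi(b)=\omega(b,b)$ with $\omega$ bilinear, the coordinate on $E$ used in \cite{Rez} is $n-\omega(m_2,m_1)$. In general, the functions $\tau=t_1/t_2$, $z=y/t_2$, $u=x_1/t_2$ identify $\C^\times\backslash\X_G$ with $(\C\smallsetminus\R)\times B_\C\times C_\C$, and
\[
(m_1,m_2,n)\propto(\tau,z,u)=\bigl(\tau,\;z+m_1\tau+m_2,\;u-\beta(z,m_1)-\phi(m_1)\tau-n\bigr).
\]
This is Looijenga's factor of automorphy, with values in $C\otimes\C^\times$. The elements of $E$ with torsion coordinates form a finite normal subgroup, which acts trivially. So $\M_G$ is the quotient by $\pi_0G$ of a finite gerbe over the Looijenga $(C\otimes\C^\times)$-bundle on $\mc{E}\otimes B$.
\end{rem}

\subsection{Other bundles}

Call $P$ \textbf{isotrivial} if it becomes trivial on a finite cover of the torus. The monodromy group $\Phi\subseteq\pi_0G$ of the covering $P/G_0$ is then finite. Let $N\Phi$ be its normalizer in $\pi_0G$, and set $\Delta=N\Phi/\Phi\times GL(L)$. A \textbf{lattice} in a rational nilpotent group is a finitely generated subgroup whose logarithms span the Lie algebra.

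\begin{thm}\label{thm:bundles}
Let $P\to\Sigma$ be a principal $G$-bundle. For $t\in\X$, the points of $\X_{P,t}$ are the elements $\xi\in\pi_1\W_0(P)\otimes\C$ over $t$ whose Samelson square $[\xi,\xi]$ is zero. This set is nonempty if and only if $P$ is isotrivial.

In that case \eqref{thm:main}(2) holds for $\W_0(P)$, with $B$ and $C$ replaced by $B_\Q^\Phi$ and $C_\Q^\Phi$ (the map now depends on choices). The group $\Wb(P)$ acts by the formulas of \eqref{thm:main}(3), through a homomorphism
\[
\Wb(P)\to E_\Q^\Phi\rtimes\Delta,\qquad E_\Q^\Phi=B_\Q^\Phi\times B_\Q^\Phi\times C_\Q^\Phi,
\]
whose kernel is finite and whose image meets $E_\Q^\Phi$ in a lattice.
\end{thm}

The coordinates $(t,y,x)$ are rational linear functions of $\xi$. Given $G\to G'$, the choices can be made so that the induced map on coordinates is the evident one \eqref{rem:natural}.

\begin{rem}
The image of $\Wb(P)$ in $\Delta$ has finite index in $\Wb(P/G_0)\subseteq\Delta$. Indeed, the lifts of $P/G_0$ to a $G$-bundle form a torsor for the twisted cohomology group $H^2(\Sigma;B)$. Isotrivial lifts differ by classes that die on a finite cover, so there are finitely many of them. The group $\Wb(P/G_0)$ permutes these, and the image of $\Wb(P)$ is the stabilizer of $P$.
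\end{rem}

\begin{cor}\label{cor:two-type}
For a map $G\to G'$ the following are equivalent: (i) it is an isomorphism on $\pi_0$, $\pi_1$ and $\pi_2$; (ii) $\M(BG)\to\M(BG')$ is an equivalence; (iii) $\M_G\to\M_{G'}$ is an equivalence.
\end{cor}
\begin{proof}
The fundamental groupoid of $\Map(\Sigma,BG)$ depends only on the $3$-type of $BG$, and the same holds for covers of $\Sigma$. So under (i) the isotrivial bundles correspond, and have the same groups $\Wb(P)$. They have the same spaces $\X_P$ by \eqref{thm:bundles}. This gives (ii), which implies (iii).

The space $\X_{G,t}$ is an affine space. Hence the fiber of $\M_G\to\M$ has fundamental group $E\rtimes\pi_0G$, which as a set is naturally $B\times B\times C\times\pi_0G$. Thus (iii) implies (i).
\end{proof}

\subsection{Coarse fibers}\label{subsec:coarse}

For a fixed $t\in\X$, put
\[
M(BG)=\coprod_P\pi_0\mc{G}(P)\backslash\X_{P,t},
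\]
where $P$ runs over the isomorphism classes of bundles on $\Sigma$. Let $M_0(BG)$ be the summand of the trivial bundle. These are the coarse spaces of the fibers of $\M(BG)$ and $\M_G$ over the curve $\C/(\Z t_1+\Z t_2)$. Both are functors on the homotopy category of unbased spaces $BG$.

\section{Levels and compact Lie groups}
\label{sec:levels}

\subsection{Levels}

Let $\kappa\in H^4(BG;\Z)$, and let $B\wt G$ be the homotopy fiber of $\kappa\colon BG\to K(\Z,4)$. Define $k\geq0$ by $\kappa(\pi_4BG)=k\Z$. Then $\wt G$ and $G$ have the same $\pi_0$ and $\pi_1$, and $\pi_2\wt G$ is an extension of $\pi_2G$ by $\Z/k$. The generator $\varepsilon$ of this subgroup is fixed by $\pi_0G$.

The fibers of $\Map(\Sigma,B\wt G)\to\Map(\Sigma,BG)$ are equivalent to $\Map(\Sigma,K(\Z,3))$, which is connected with fundamental group $\Z$. So each $P$ has a lift $\wt P$, unique up to isomorphism, which is isotrivial exactly when $P$ is. The map $\Wb(\wt P)\to\Wb(P)$ is onto. Its kernel is generated by the gauge transformation $\zeta$ that represents $\varepsilon$ on a small disc and is trivial elsewhere. To fix the sign of $\zeta$ over $t\in\X$, we orient $\Sigma$ according to the sign of $\Im(t_1/t_2)$.

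\begin{prop}\label{prop:level}
Let $P$ be isotrivial.
\begin{enumerate}
\item If $k=0$, the action $\nu\cdot\xi=\xi+\nu(\zeta\propto\xi-\xi)$ makes $\X_{\wt P}\to\X_P$ a principal $\C$-bundle, and makes $\M_{\wt P}\to\M_P$ a principal bundle for $\C/\Z\approx\C^\times$.
\item If $k>0$, then $\X_{\wt P}=\X_P$, and $\M_{\wt P}\to\M_P$ is a gerbe for a quotient of $\Z/k$.
\end{enumerate}
\end{prop}
\begin{proof}
In the coordinates of \eqref{thm:bundles}, the map $\X_{\wt P}\to\X_P$ reduces $x_1$ and $x_2$ modulo $\varepsilon$. If $k>0$, then $\varepsilon$ is rationally zero and $\zeta^k=1$, which gives (2).

If $k=0$, each fiber is the solution set of one inhomogeneous equation $t_1a_1+t_2a_2=c$ in the $\varepsilon$-components $a_i$ of $x_i$. It is therefore a line in the direction $(-t_2\varepsilon,t_1\varepsilon)$. By \eqref{rem:natural}, $\zeta$ translates by this vector, up to sign. An element of $\Wb(\wt P)$ over $A\in GL_2(\Z)$ conjugates $\zeta$ to $\zeta^{\det A}$, and multiplies the sign of $\Im(t_1/t_2)$ by $\det A$. So it commutes with the action of $\C$, and (1) follows.
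\end{proof}

\subsection{Groups with abelian identity component}

For such compact Lie groups $k$ is always zero, so each level gives a line bundle on $\M(BG)$. The base is the expected one. The use of parallel transport in the next proof follows the ``frames'' of Rezk and Spong \cite[\S2]{Spo2}.

\begin{prop}\label{prop:flat}
Let $G$ be a compact Lie group with $G_0$ a torus. Then $P\to\Sigma$ is isotrivial if and only if it has a flat connection, and $\X_{P,t}$ is the space of flat connections on $P$ modulo the identity component of $\mc{G}(P)$. Hence $M(BG)\approx\Hom(L,G)/G$, naturally in homomorphisms of such groups.
\end{prop}
\begin{proof}
We may use smooth bundles and automorphisms. Let $\mf{s}$ be the Lie algebra of $G$, and $\mf{s}_P$ the adjoint bundle, which is a local system. A flat connection exists if and only if the curvature class in $H^2(\Sigma;\mf{s}_P)$ vanishes. This can be tested on a finite cover, so it holds for isotrivial $P$.

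Let $\nabla$ be flat. Parallel transport along straight lines is a homomorphism $L_\R\to\W_0(P)$. It lands in the compact group of automorphisms of $(P,\nabla)$ covering translations, so the closure of its image is a torus. The Lie algebra of a torus is $\pi_1\otimes\R$, so we obtain a linear map $\sigma_\nabla\colon L_\R\to\pi_1\W_0(P)\otimes\R$ that splits the projection. As $\pi_2\W_0(P)=0$, every lift of $t$ lies in $\X_{P,t}$. So $P$ is isotrivial, and $\X_{P,t}$ is a torsor for $\pi_1\mc{G}(P)\otimes\C=\mf{s}^\Phi\otimes_\R\C$.

The map $\nabla\mapsto\sigma_\nabla(t)$ is equivariant for $\mc{G}(P)$ and natural in $G$. Flat connections modulo the identity component form a torsor for $H^1(\Sigma;\mf{s}_P)=\Hom(L,\mf{s}^\Phi)$. Adding a constant form $\mu$ to $\nabla$ multiplies transport along $v$ by $\exp(-\mu(v))$, and so subtracts $\mu(t)$ from $\sigma_\nabla(t)$. Since $t\in\X$, the map $\mu\mapsto\mu(t)$ is a bijection $\Hom(L,\mf{s}^\Phi)\to\mf{s}^\Phi\otimes_\R\C$.
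\end{proof}

\begin{exam}\label{exam:finite}
Let $G$ be finite, and write $\kappa$ as the Bockstein of $\alpha\in H^3(BG;\frac1\ell\Z/\Z)$. An orientation preserving $\gamma\in\Wb(P)$ defines a $G$-bundle on a mapping torus $Y_\gamma$. The Freed--Quinn line bundle \cite{FQ} is the flat bundle with holonomy $\exp(2\pi i\int_{Y_\gamma}\alpha)$.

The space $B\wt G$ is the pullback of $K(\frac1\ell\Z,3)$ along $\alpha$, so it has a map $c$ to $K(\frac1\ell\Z,3)$ that lifts $\alpha$. This map identifies $\X_{\wt P}$ with $\X_{K(\frac1\ell\Z,2)}$, which is $\X\times\C$ via $x=\nu(-t_2,t_1)$. By \eqref{thm:main}, the orientation preserving group $\frac1\ell\Z\times SL_2(\Z)$ of the target translates $\nu$ through its first projection. That projection is the integral of the fundamental class over the mapping torus, up to sign. Hence $\gamma$ translates $\C/\Z$ by $\pm\int_{Y_\gamma}\alpha$. So $\M(B\wt G)\to\M(BG)$ is the principal bundle of the Freed--Quinn line bundle, or of its dual, according to the orientation convention.
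\end{exam}

\begin{exam}
Let $G$ be compact and connected, with maximal torus $S$, normalizer $N$ and Weyl group $W$. The invariant $\phi$ of $\wt S$ is the quadratic form $\kappa|BS$ on $\pi_1S$ \cite[\S6]{Rez}. The homotopy groups of $\wt N$ are $W$, $\pi_1S$ and $\Z$. So \eqref{rem:looijenga} gives $\M_{\wt N}\approx W\bbss\mc{P}_\phi$, with $w\propto(\tau,z,u)=(\tau,wz,u)$. Over a fixed curve, the sections of the associated line bundle are Looijenga's $W$-invariant theta functions.
\end{exam}

\subsection{Connected compact groups}\label{subsec:connected}

Keep the notation of the last example. Let $G_\sss=[G,G]$, with maximal torus $S_\sss=S\cap G_\sss$. Then $\pi_1G$ modulo torsion is $\pi_1(S/S_\sss)$. Rationally, $\pi_4BG=H_4BG_\sss$, and $H^4BG_\sss$ injects into $H^4BS_\sss$. Hence $k=0$ if and only if $\phi$ vanishes on $\pi_1S_\sss$. Since $\pi_2G=0$, we have $\pi_2\wt G=\Z/k$, and \eqref{rem:looijenga} gives the following.
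\begin{itemize}
\item If $k=0$, then $\phi$ descends to $\pi_1(S/S_\sss)$, and $\M_{\wt G}$ is a finite gerbe over the Looijenga bundle of the torus $S/S_\sss$.
\item If $k>0$, then $\M_{\wt G}$ is a finite gerbe over $\mc{E}\otimes\pi_1(S/S_\sss)$. Its band is the Heisenberg extension of $(\pi_1G_\sss)^2$ by $\Z/k$ given in \eqref{thm:main}(1).
\end{itemize}

For these groups we can also find the cohomology at $t=0$. Let $BG_1$ be the $3$-type of $B\wt G$, and let $Z_1$ be the classifying space of the identity component of $\Map(\Sigma,G_1)$. Since $H^*BG$ is polynomial, we can choose integral classes $v_j$ on $BG$ that restrict to a basis of the dual of $\pi_{\geq4}B\wt G\otimes\Q$. On the cohomology of a $\Sigma$-space, the basis of $H_1\Sigma$ acts by anticommuting derivations $s_1,s_2$ that lower degree by one. Let $F$ be the free $H_*\Sigma$-module on the $v_j$.

\begin{prop}\label{prop:whole-ring}
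We have $H^*B\W_0(\wt G)=R\oplus I$, where $R$ is the ring of \eqref{thm:main}(2) for $\wt G$, and $I$ is an ideal annihilated by $t_1$ and $t_2$. Restriction to the fiber of $B\W_0(\wt G)\to B\Sigma$ identifies $I$ with
\[
\ker s_1\cap\ker s_2\subseteq H^*Z_1\otimes\Sym^{>0}F .
\]
\end{prop}
\begin{proof}
The map $B\wt G\to BG_1\times\prod K(\Z,\deg v_j)$ is a rational equivalence. By \eqref{prop:trivial} we may therefore replace $B\W_0(\wt G)$ by $(Z_1\times Z_2)_{h\Sigma}$, where $Z_2=\Map(\Sigma,\prod K(\Z,\deg v_j))$. This has $(Z_1)_{h\Sigma}=B\W_0(G_1)$ as a retract. By \eqref{prop:trivial} and \eqref{eq:square}, the minimal model of the retract is $\C[t,y]$ if $k>0$, and is the Koszul complex on the nonzero polynomial $\phi(y)+t_1x_1+t_2x_2$ if $k=0$. In both cases its cohomology is $R$. Let $I$ be the cohomology of the pair.

By Thom's theorem, $H^*Z_2$ is freely generated by the K\"unneth components of the evaluation classes \cite[\S2]{AB}; that is, $H^*Z_2=\Sym F$. The Serre spectral sequence for $I$ thus has $E_2=\C[t_1,t_2]\otimes H$, with $H=H^*Z_1\otimes\Sym^{>0}F$ and $d_2=\pm(t_1s_1+t_2s_2)$. Over a Hopf algebra, the tensor product of a free module with any module is free. Also $\Sym^jF$ is a summand of $F^{\otimes j}$. So $H$ is projective, hence free, over the exterior algebra $H_*\Sigma$. Then $(E_2,d_2)$ is a sum of Koszul resolutions of $\C$, and $E_3$ is $\ker s_1\cap\ker s_2$, concentrated in column zero. In particular $I$ injects into the cohomology of the fiber, so $t_iI=0$.
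\end{proof}

For a torus $I=0$, and we recover Rezk's theorem in full. For $G=SU(2)$ at level zero, $s_1s_2v_1$ gives a nonzero class in $I$. So the localization in \eqref{thm:main}(2) cannot be omitted.

\section{The universal homotopy invariant quotient}
\label{sec:universal}

Let $G$ be a compact Lie group with a level $\kappa$ and a maximal torus $S$, and fix $t\in\X$. By \eqref{prop:level} and \eqref{prop:flat}, $\mc{P}=M(B\wt S)$ is a principal $\C^\times$-bundle over $J=M(BS)=\Hom(L,S)$. It is the Looijenga bundle for the curve given by $t$. Let $q\colon\mc{P}\to M_0(B\wt G)$ be the map induced by $S\subseteq G$.

\begin{thm}\label{thm:universal}
A holomorphic map $h$ from $\mc{P}$ to a Hausdorff complex space factors holomorphically through $q$ if and only if it has the following property.
\begin{itemize}
\item[$(*)$] Let $\wt A$ be the extension of a finite abelian group $A$ given by a level. If $u,u'\colon B\wt A\to B\wt S$ become homotopic in $B\wt G$, then $h\circ M(u)=h\circ M(u')$.
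\end{itemize}
\end{thm}

The proof starts from the familiar fact that maps out of $BA$ can be studied one prime at a time; see for instance \cite{Ada}.

\begin{proof}
The map $q$ satisfies $(*)$, because $M$ is a homotopy functor. This proves one direction. Conversely, let $h$ satisfy $(*)$. Replacing $h$ by $(h,q)$, we may assume that $h(p)=h(p')$ implies $q(p)=q(p')$. Suppose first that $G$ is connected. By \eqref{subsec:connected}, $q$ is a surjective submersion, so it suffices to show that $h$ is constant on its fibers. Put $J_\sss=\Hom(L,S_\sss)$.

\emph{Step 1: a circle bundle.} For $\xi=(t,y,x)\in\X_{\wt S,t}$, polarizing \eqref{eq:square} gives
\[
[\xi,\bar\xi]=-\beta(y,\bar y)-\sum_i(t_i\bar x_i+\bar t_ix_i)\in\pi_2\W_0(\wt S)\otimes\R=\R .
\]
This function is invariant under $E$, and the action of $\nu\in\C$ changes it by $\pm4\Im(t_1\bar t_2)\Im\nu$. Its zero locus therefore defines a compact principal $U(1)$-subbundle $\mc{P}^1\subset\mc{P}$.

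For $p,p'\in\mc{P}^1$, write $p\sim p'$ if $h(\lambda p)=h(\lambda p')$ for all $\lambda\in\C^\times$. This is a closed equivalence relation, invariant under the diagonal action of $U(1)$. So its image in $J\times J$ is also a closed equivalence relation, which we denote by the same symbol.

\emph{Step 2: $z\sim z'$ whenever $z-z'\in J_\sss$.} Let $a,b\in J$ have orders $2^i$ and $3^j$, and let $w$ be in the Weyl group. Put $A_2=L/2^iL$, $A_3=L/3^jL$ and $A=A_2\times A_3$. Consider the homomorphisms $f=(a,b)$ and $f'=(wa,b)$ from $A$ to $S$. They are conjugate in $G$ on each factor, and $BG$ is simply connected. So the two maps $BA\to BG$ are homotopic on $BA_2\vee BA_3$. Since $BA_2\wedge BA_3$ is acyclic, obstruction theory shows that they are homotopic on $BA$.

Let $B\wt A$ be the pullback of $B\wt G$ along $Bf$. The homotopy identifies it with the pullback along $Bf'$. We obtain maps $u,u'\colon B\wt A\to B\wt S$ that cover $Bf$ and $Bf'$, preserve $\varepsilon$, and become homotopic in $B\wt G$. Let $P$ be the $A$-bundle with monodromy the projection $L\to A$, and let $\xi\in\X_{\wt P,t}$ be the point $x=0$, for which $[\xi,\bar\xi]=0$. Both $u$ and $u'$ respect Samelson products, complex conjugation and the action \eqref{prop:level} of $\C$. So $M(u)\xi$ and $M(u')\xi$ lie in $\mc{P}^1$, and they are equivalent by $(*)$. They lie over $a+b$ and $wa+b$.

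The $2$-power torsion and the $3$-power torsion are each dense in $J$. Hence $a+b\sim wa+b$ for all $a,b\in J$. The subtori $(w-1)J$ generate $J_\sss$, because the coroots span the Lie algebra of $S_\sss$. This proves the claim.

\emph{Step 3: the case $k=0$.} Here $q$ is a map of principal $\C^\times$-bundles covering $J\to J/J_\sss$. Suppose that $q(p)=q(p')$. By Step 2 there are $p_1\sim p_1'$ in the same fibers over $J$ as $p$ and $p'$. Write $p=\lambda p_1$. Then $h(p)=h(\lambda p_1')$, so $q(\lambda p_1')=q(p)=q(p')$. Hence $\lambda p_1'=p'$, and $h(p)=h(p')$.

\emph{Step 4: the case $k>0$.} Here $q$ is the projection $\mc{P}\to J/J_\sss$. Fix $p\in\mc{P}^1$ over $z$, and let $Y$ be the restriction of $\mc{P}^1$ to $z+J_\sss$. The equivalence class of $p$ is a compact subset of $Y$. By Step 2, it meets each fiber in exactly one orbit of the closed subgroup $H=\{\lambda\in U(1)\mid\lambda p\sim p\}$.

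Suppose that $H$ is finite. The class of $p$ modulo $H$ then maps homeomorphically onto $z+J_\sss$, so the circle bundle $Y/H$ has a section. Thus $Y/H$ is a torus, and its finite cover $Y$ has abelian fundamental group. But $\pi_1Y$ is the subgroup $\pi_1S_\sss\times\pi_1S_\sss\times\Z$ of $E$. This is not abelian, because $\beta$ is nonzero on $\pi_1S_\sss$.

Therefore $H=U(1)$. The holomorphic map $\lambda\mapsto h(\lambda p)$ is constant on the unit circle, hence constant. So $h$ descends to $J$, and by Step 2 it descends to $J/J_\sss$.

\emph{Step 5: disconnected groups.} By the connected case, $h$ factors through $M_0(B\wt{G}_0)$. By \eqref{thm:main}, $M_0(B\wt G)$ is the quotient of this manifold by the finite group $\pi_0G$. Let $N$ be the normalizer of $S$, so that $\pi_0N\to\pi_0G$ is onto. The deck transformations of $B\wt S\to B\wt N$ commute with the map to $B\wt G$. Each point of $\mc{P}$ over a torsion point of $J$ is in the image of some $M(u)$, so by $(*)$ the map $h$ is $\pi_0N$-invariant on a dense set. Hence it is invariant, and it factors through the quotient.
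\end{proof}

\begin{cor}
Suppose that $G_0$ is not abelian. Let $F$ be a set-valued functor on the homotopy category of the spaces $B\wt H$, for $H$ a compact Lie group with a level, which restricts to $M$ on those with $H$ abelian. Then the nonempty fibers of $\mc{P}=F(B\wt S)\to F(B\wt G)$ are not the orbits of the Weyl group $W$.
\end{cor}
\begin{proof}
Otherwise $\mc{P}\to\mc{P}/W$ would satisfy $(*)$, and so factor through $q$. But it has finite fibers, while the fibers of $q$ have positive dimension.
\end{proof}

Thus the functoriality in maps of classifying spaces proposed in \cite[\S5]{Rez} cannot be combined with the nonabelian Looijenga bundles, once finite groups are allowed.

\section{Cohomology from Whitehead products}
\label{sec:whitehead}

Let $Z$ be a simply connected space with finitely generated homotopy groups. Let $\mf{h}=\pi_*\Omega Z\otimes\C$, with the Samelson product. Let $Q(\mf{h})\subseteq\mf{h}_1$ be the subscheme defined by $[\xi,\xi]=0$. Since $H^2Z=\mf{h}_1^*$, the ring $H^*Z$ is an algebra over $\C[\mf{h}_1]$.

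We use the following facts about the minimal Sullivan model $(\Sym V,d)$ of $Z$ \cite[\S\S13, 15, 21]{FHT}. The generators of degree $n$ are dual to $\mf{h}_{n-1}$, and the quadratic part $d_2$ of $d$ is dual to the bracket, up to signs that depend only on degrees. In particular, for a generator $v$ of degree $3$, the element $dv=d_2v$ is the function $\xi\mapsto\pm\frac12v([\xi,\xi])$. So there is a natural map $\C[Q(\mf{h})]\to H^*Z$.

\begin{prop}\label{prop:local}
Let $\xi\in\mf{h}_1$. Suppose either that $[\xi,\xi]\neq0$, or that $[\xi,\xi]=0$ and the complex
\[
\mf{h}_1\xrightarrow{\ad\xi}\mf{h}_2\xrightarrow{\ad\xi}\mf{h}_3\to\cdots
\]
is exact at $\mf{h}_n$ for all $n\geq2$. Then $\C[Q(\mf{h})]\to H^*Z$ becomes an isomorphism after localizing at $\xi$.
\end{prop}
\begin{proof}
Let $V_w=\mf{h}_{w+1}^*$ be the space of generators of degree $w+2$, and give it weight $w$. The differential is linear over $\Sym V_0=\C[\mf{h}_1]$. Let $\mc{O}$ be the local ring of $\mf{h}_1$ at $\xi$. The localization of $H^*Z$ is the cohomology of the $\Z/2$-graded algebra $\mc{A}=\mc{O}\otimes\Sym(V_1\oplus V_2\oplus\cdots)$. If $[\xi,\xi]\neq0$, then $dv$ is a unit for some $v\in V_1$, and both sides vanish. So assume that $[\xi,\xi]=0$.

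The part of $d$ that sends generators to words of length $m$ lowers weight by $2m-3$. Thus $d_2$ lowers weight by $1$, and the other parts lower it by more. Define $\delta\colon V_w\to V_{w-1}$ as follows. For $w\geq2$, take the component of $d_2v$ in $V_0\cdot V_{w-1}$, and evaluate the first factor at $\xi$. For $w=1$, take the differential at $\xi$ of the function $dv$. Up to sign, $\delta$ is the transpose of $\ad\xi$, so it is exact at $V_w$ for $w\geq1$. Choose complements
\[
V_w=K_w\oplus\delta V_{w+1},\qquad w\geq1 .
\]
Then $\delta$ is injective on $K_w$, and $\delta V_{w+1}=\delta K_{w+1}$.

For $w\geq2$, let $K_w'$ be a copy of $K_w$ in weight $w-1$. Consider the map of $\mc{O}$-algebras
\[
\psi\colon\mc{O}\otimes\Sym K_1\otimes\Sym\Bigl(\bigoplus_{w\geq2}K_w\oplus K_w'\Bigr)\to\mc{A},\qquad v\mapsto v,\quad v'\mapsto dv .
\]
It preserves the increasing filtrations by weight, which are exhaustive and bounded below. The associated graded map sends $v'$ to $d_2v$. On indecomposables of weight $w$ it is a map $\mc{O}\otimes(K_w\oplus K'_{w+1})\to\mc{O}\otimes V_w$. This is an isomorphism modulo the maximal ideal, hence an isomorphism. Both algebras are free, so the associated graded map is an isomorphism, and so is $\psi$.

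The last tensor factor, with $dv=v'$, has cohomology $\C$. So $\mc{A}$ has the cohomology of the Koszul complex $\mc{O}\otimes\Sym K_1$. A basis of $K_1$ is sent by $d$ to functions that vanish at $\xi$ and have independent differentials there. They form a regular sequence, so $H(\mc{A})=\mc{O}/(dK_1)$. All of $dV_1$ consists of boundaries, so $(dK_1)=(dV_1)$, which is the ideal of $Q(\mf{h})$.
\end{proof}

\section{The general theorem}
\label{sec:general}

From now on $T=L_\R/L$ has any rank $r\geq1$.

\subsection{A graded Lie algebra}

Let $\Lambda=H^*(T;\Q)$, the exterior algebra on the basis $\theta_1,\dots,\theta_r$ of $L^*$, in degree $-1$. For $t\in L_\Q$, let $\iota_t$ be the derivation of degree $1$ with $\iota_t\theta_i=t_i$. For a positively graded Lie algebra $\mf{a}$ of finite type over $\Q$, put
\[
\mf{l}(\mf{a})=L_\Q\ltimes(\mf{a}\otimes\Lambda).
\]
Here $L_\Q$ is abelian, sits in degree $1$, and acts by $[t,-]=\iota_t$. The degree zero part $\bigoplus_{k=1}^r\mf{a}_k\otimes\Lambda^kL^*$ is nilpotent. Let $U_{\mf{a}}$ be its unipotent group, which acts on $\mf{l}(\mf{a})$ by the adjoint action. Let $Q_{\mf{a}}\subseteq\mf{l}(\mf{a})_1\otimes\C$ be the scheme defined by $[\xi,\xi]=0$. Writing $\xi=t+\alpha$, this is the Maurer--Cartan equation $\iota_t\alpha+\frac12[\alpha,\alpha]=0$.

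Let $\mf{g}=\pi_{\geq1}G\otimes\Q$. For an isotrivial bundle, let $\Phi$ and $\Delta$ be as in \S\ref{sec:stack}.

\begin{thm}\label{thm:general}
Let $G$ be a topological group with $\pi_kG$ finitely generated for all $k\geq1$, and let $P\to T$ be a principal $G$-bundle. The image $L_P$ of $\pi_1\W_0(P)\to L$ has finite index if and only if $P$ is isotrivial. In that case, put $\mf{a}=\mf{g}^\Phi/\mf{g}^\Phi_{>r}$.
\begin{enumerate}
\item There is a homomorphism $\Wb(P)\to U_{\mf{a}}(\Q)\rtimes\Delta$ with finite kernel, whose image meets $U_{\mf{a}}(\Q)$ in a lattice.
\item There is a map of graded $\C[t_1,\dots,t_r]$-algebras $\C[Q_{\mf{a}}]\to H^*B\W_0(P)$, which is an isomorphism away from $t=0$.
\item This map is equivariant for the action of $\Wb(P)$ on $Q_{\mf{a}}$ through (1).
\item Away from $t=0$, the map $Q_{\mf{a}}\to L_\C$ is a locally trivial bundle of affine spaces of dimension $\sum_k\binom{r-1}{k-1}\dim\mf{a}_k$. The fiber over $t$ is the homogeneous space $U_{\mf{a}}(\C)/F_t$, where $F_t=\exp(\mf{a}\otimes\Lambda_t)_0$ and $\Lambda_t=\ker\iota_t\subseteq\Lambda_\C$.
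\end{enumerate}
\end{thm}

If $\Gamma$ is the lattice in (1), the double quotient $\Gamma\backslash U_{\mf{a}}(\C)/F_t$ is the general form of the Looijenga bundle. For $r=2$ it has the same shape as a higher Albanese manifold \cite{HZ}.

\begin{rem}
The theorem also covers bundles that are not isotrivial. If $L_P=0$, the $t_i$ vanish in cohomology and there is nothing to compute. Otherwise write $T=T_1\times T_2$, with $L_P$ of finite index in $\pi_1T_1$. Let $G_1=\mc{G}(P|T_2)$, whose higher homotopy groups are finitely generated by \eqref{lemma:descent}. The isomorphisms $P|(0\times T_2)\to P|(s\times T_2)$ form a principal $G_1$-bundle $P_1\to T_1$, with the same gauge group as $P$ and with $L_{P_1}=L_P$. So $\W_0(P_1)\to\W_0(P)$ is a weak equivalence, and $P_1$ is isotrivial.
\end{rem}

We dispose of the algebra first.

\begin{lemma}\label{lemma:algebra}
Let $\mf{a}$ be any positively graded Lie algebra of finite type.
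\begin{enumerate}
\item If $\xi\in Q_{\mf{a}}$ lies over $t\neq0$, then $(\mf{l}(\mf{a})\otimes\C,\ad\xi)$ is exact in degrees $\geq2$.
\item The statement \eqref{thm:general}(4) holds for $\mf{a}$, and $Q_{\mf{a}}\to Q_{\mf{a}/\mf{a}_{>r}}$ is an isomorphism away from $t=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work where $t_i$ is invertible, and put $\theta=\theta_i/t_i$, so that $\iota_t\theta=1$. On $\mf{a}\otimes\Lambda_\C$ we have $\ad\xi=\iota_t+\ad\alpha$, and $\ad\alpha$ anticommutes with multiplication by $\theta$. Hence
\[
[\xi,\theta w]+\theta[\xi,w]=w .
\]
Every element of degree $\geq2$ lies in $\mf{a}\otimes\Lambda_\C$, so this proves (1).

We have $\Lambda_\C=\Lambda_t\oplus\theta\Lambda_t$, and $\Lambda_t$ is the exterior algebra on the elements $\theta_j-t_j\theta$ for $j\neq i$. Write $\alpha=a+\theta b$, with $a,b\in\mf{a}\otimes\Lambda_t$ of degrees $1$ and $2$. Then
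\[
\iota_t\alpha+\tfrac12[\alpha,\alpha]=\bigl(b+\tfrac12[a,a]\bigr)-\theta[a,b].
\]
Since $[a,[a,a]]=0$, this vanishes if and only if $b=-\frac12[a,a]$. The computation is valid for points with values in any commutative $\C$-algebra. So over $t_i\neq0$, the scheme $Q_{\mf{a}}$ is freely parametrized by $t$ and
\[
a\in(\mf{a}\otimes\Lambda_t)_1\approx\bigoplus_{k=1}^r\mf{a}_k\otimes\Lambda^{k-1}\C^{r-1}.
\]
This gives the local triviality and the dimension, and shows that $\mf{a}_{>r}$ plays no role. Finally,
\[
\exp(-\ad(\theta a))\,t=t+a-\tfrac12\theta[a,a],
\]
so the fiber is the orbit of $t$. The stabilizer of $t$ in the unipotent group is the exponential of the kernel of $\iota_t$ in degree zero.
\end{proof}

\section{Computation of $\pi_*\W(G)$}
\label{sec:trivial}

Let $K=\Map(T,G_0)$. Evaluation at $0$ splits $\Map(T,G)$ as a semidirect product of the based maps with $G$, so
\[
\Wb(G)=\pi_0K\rtimes(\pi_0G\times GL(L)).
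\]

\begin{prop}\label{prop:trivial}
There is a natural isomorphism of graded Lie algebras $\pi_{\geq1}\W(G)\otimes\Q\approx\mf{l}(\mf{g})_{\geq1}$. There is a natural homomorphism $\ch\colon\pi_0K\to U_{\mf{g}}(\Q)$ with finite kernel, whose image is a lattice. Both are equivariant for $\pi_0G\times GL(L)$, and conjugation by $\gamma\in\pi_0K$ corresponds to the adjoint action of $\ch\gamma$.
\end{prop}
\begin{proof}
We use rational homology. By the Milnor--Moore theorem \cite[\S21]{FHT}, the Hurewicz map of a connected group is rationally injective and takes Samelson products to graded commutators, and $H_*G_0$ is the enveloping algebra of $\mf{g}$. Evaluation $K\times T\to G_0$ gives a map
\[
\ch\colon H_*K\to\Hom(H_*T,H_*G_0)=H_*G_0\otimes\Lambda .
\]
It is a ring homomorphism, because pointwise multiplication corresponds to convolution. It is equivariant for $\pi_0G\times GL(L)$.

For $I\subseteq\{1,\dots,r\}$, pullback along the collapse $T\to T^I\to S^I$ is a homomorphism $\Omega^IG_0\to K$. Iterating the decomposition $\Map(S^1,H)=\Omega H\rtimes H$ shows that the product of these maps, in a fixed order, is a homeomorphism $\prod_I\Omega^IG_0\to K$. For $a\in\pi_{n+|I|}G_0$, let $\langle a\rangle_I\in\pi_nK$ be the corresponding class. Let $\theta_I$ be the product of the $\theta_i$ for $i\in I$, in increasing order. The generator of the top cohomology of $S^I$ pulls back to $\pm\theta_I$. So we can fix the signs of the classes $\langle a\rangle_I$ to have
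\[
\ch\langle a\rangle_I=a\theta_I\quad(n\geq1),\qquad\ch\langle a\rangle_I=1+a\theta_I=\exp(a\theta_I)\quad(n=0,\ I\neq\varnothing).
\]
Thus $\ch$ restricts to an isomorphism of Lie algebras $\pi_{\geq1}K\otimes\Q\to(\mf{g}\otimes\Lambda)_{\geq1}$, and to a homomorphism $\pi_0K\to U_{\mf{g}}(\Q)$.

Each element of $U_{\mf{g}}(\Q)$ is uniquely an ordered product $\prod_{I\neq\varnothing}\exp(a_I\theta_I)$. Indeed, the coefficient of $\theta_I$ in the logarithm of such a product is $a_I$ plus an expression in the $a_J$ with $J\subsetneq I$. In these coordinates, $\pi_0K\to U_{\mf{g}}(\Q)$ is the product of the maps $\pi_{|I|}G\to\mf{g}_{|I|}$. So its kernel is finite and its image is a lattice.

It remains to bring in the translations. An element $s\in T$ conjugates $f\in K$ to $f(\,\cdot-s)$. Let $t\propto w$ be the induced action of $t\in H_1T$ on $w\in H_*K$. Since $t$ is primitive, in $H_*(K\rtimes T)$ we have
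\[
tw-(-1)^{|w|}wt=t\propto w .
\]
For $c\in H_*T$ we have $\ch(t\propto w)(c)=-(-1)^{|w|}\ch(w)(tc)$. This formula defines a derivation of $H_*G_0\otimes\Lambda$ which kills $H_*G_0$ and sends $\theta_i$ to $t_i$. Hence $\ch(t\propto w)=\iota_t\ch(w)$. As $T$ is abelian, this identifies the Lie algebra of $K\rtimes T$ with $\mf{l}(\mf{g})_{\geq1}$.

It also shows that $\ch$ extends to a ring homomorphism from $H_*(K\rtimes T)$ to the algebra obtained from $H_*G_0\otimes\Lambda$ by adjoining $L_\Q$, with $[t,-]=\iota_t$ and $[t,t']=0$. Conjugation by $\gamma$ goes to conjugation by $\ch\gamma=\exp\mu$, which is $\exp(\ad\mu)$.
\end{proof}

\section{Computation of $\pi_*\W(P)$ and proof of the general theorem}
\label{sec:twisted}

\subsection{Descent along finite covers}

We write $\Gamma_\Q$ for the rationalization of a nilpotent group. This is an exact functor \cite[Chapter I]{HMR}, and a map with finite kernel onto a lattice is a rationalization. If a finite group $D$ acts on a rational nilpotent group $U$, then $H^1(D;U)$ is trivial, by induction on the central series. This has two consequences. Taking $D$-invariants is exact on such groups, and any finite subgroup of a semidirect product $U\rtimes\Pi$ is conjugate into $\Pi$ by an element of $U$.

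Let $T'=L_\R/\ell L\to T$ be the cover with group $D=L/\ell L$, and let $P'$ be the pullback of $P$. For a space $X$ over $T$, let $\mc{K}(X)$ be the group of sections over $X$ of the adjoint bundle $P\times_GG_0$. Then $\mc{K}(T)$ is a normal subgroup of $\mc{G}(P)$, and is a union of components.

\begin{lemma}\label{lemma:descent}
For $n\geq0$, the groups $\pi_n\mc{K}(T)$ and $\pi_n\mc{K}(T')$ are finitely generated and nilpotent, and pullback is an isomorphism $(\pi_n\mc{K}(T))_\Q\to(\pi_n\mc{K}(T'))_\Q^D$.
\end{lemma}
\begin{proof}
We prove this for each skeleton $X^k$ of a finite cell structure on $T$, and its preimage in $T'$. Let $C^k$ denote cellular cochains with local coefficients. These groups are finitely generated, and $C^k(T;-)=C^k(T';-)^D$. For $k=0$ we have $\pi_n\mc{K}(X^0)=C^0(T;\pi_nG_0)$.

For $k\geq1$, restriction $\mc{K}(X^k)\to\mc{K}(X^{k-1})$ is a fibration, whose kernel is a product of copies of $\Omega^kG_0$. It gives exact sequences of groups
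\[
\pi_{n+1}\mc{K}(X^{k-1})\to C^k(T;\pi_{n+k}G_0)\to\pi_n\mc{K}(X^k)\to\pi_n\mc{K}(X^{k-1})\to C^k(T;\pi_{n+k-1}G_0).
\]
For $n=0$, the last map restricts a section to the boundary of each $k$-cell. The image of the second map is central. Indeed, its elements can be supported in small discs, on which any other section can be deformed to the identity. So the groups are finitely generated and nilpotent, by induction.

The same holds $D$-equivariantly over $T'$. Rationalize both sequences, take invariants in the one for $T'$, and apply the five lemma.
\end{proof}

\begin{lemma}\label{lemma:isotrivial}
The subgroup $L_P$ has finite index if and only if $P$ is isotrivial.
\end{lemma}
\begin{proof}
Suppose that $\ell L\subseteq L_P$, and let $e_1,\dots,e_r$ be the basis of $L$. There are loops $w_i\colon\R/\ell\Z\to\W_0(P)$ with $w_i(s)$ covering translation by $se_i$. For a point $p\in P$ over $0$, the map $(s_1,\dots,s_r)\mapsto w_1(s_1)\cdots w_r(s_r)p$ is a section of $P'$.

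Conversely, suppose that $P'$ is trivial. The subgroup $L_P$ is the kernel of the boundary map $\partial\colon L\to\pi_0\mc{G}(P)$. By naturality, $\partial(\ell L)$ dies in $\pi_0\mc{G}(P')$. The kernel of $\pi_0\mc{G}(P)\to\pi_0\mc{G}(P')$ lies in $\pi_0\mc{K}(T)$, and is finite by \eqref{lemma:descent}. So $\partial$ has finite image.
\end{proof}

\begin{proof}[Proof of \eqref{thm:general}]
The first assertion is \eqref{lemma:isotrivial}, and (4) is \eqref{lemma:algebra}(2). Choose $\ell$ and a trivialization of $P'$. Let
\[
\W'=\W(P)\times_{\Aff(T)}\Aff(T').
\]
This is a covering group of $\W(P)$ with kernel $D$, and it is also a subgroup of $\W(P')$. We identify the rational homology of $T'$ with that of $T$. Then \eqref{prop:trivial}, applied to $T'$, gives $\pi_{\geq1}\W(P')\otimes\Q\approx\mf{l}(\mf{g})_{\geq1}$, and a homomorphism
\[
c\colon\pi_0\W'\to\Wb(P')\to U_{\mf{g}}(\Q)\rtimes(\pi_0G\times GL(L)).
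\]
The group $D$ acts on $P'/G_0=T'\times\pi_0G$ with quotient $P/G_0$. So its image in $\pi_0G\times GL(L)$ is $\Phi$. After conjugating both identifications by an element of $U_{\mf{g}}(\Q)$, we may assume that $c(D)=\Phi$.

\emph{The group of components.} Since $D$ is normal in $\W'$, the image of $c$ normalizes $\Phi$. The normalizer of $\Phi$ is $U_{\mf{g}}(\Q)^\Phi\rtimes(N\Phi\times GL(L))$, and $U_{\mf{g}}^\Phi=U_{\mf{a}}$. Dividing by $D$ gives a homomorphism $\Wb(P)\to U_{\mf{a}}(\Q)\rtimes\Delta$.

An element with trivial image in $\Delta$ lifts to an element of $\W'$ with trivial image in $\pi_0G\times GL(L)$. The lift covers a translation of $T'$, so it can be deformed to cover the identity. It then lies in $\mc{K}(T)$. Thus the kernel of $\Wb(P)\to\Delta$ is the image of $\pi_0\mc{K}(T)$. By \eqref{lemma:descent}, the map $\pi_0\mc{K}(T)\to U_{\mf{g}}(\Q)^\Phi$ is a rationalization. This proves (1).

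\emph{The Lie algebra.} For $n\geq1$, the sequence
\[
0\to\pi_n\mc{K}(T)\to\pi_n\W'\to\pi_nT'\to0
\]
is rationally exact, by \eqref{lemma:isotrivial}. It maps to the corresponding sequence for $\W(P')$, on which $D$ acts by conjugation. The image is invariant, because the identity component of $\W'$ centralizes the finite normal subgroup $D$. By \eqref{lemma:descent} and the five lemma, we obtain isomorphisms of Lie algebras
\[
\pi_{\geq1}\W_0(P)\otimes\Q\approx\pi_{\geq1}\W'\otimes\Q\approx\mf{l}(\mf{g})_{\geq1}^\Phi=\mf{l}(\mf{g}^\Phi)_{\geq1}.
\]
The group $\Wb(P)$ acts on the right side through the homomorphism in (1).

\emph{The cohomology.} Take $Z=B\W_0(P)$ in \S\ref{sec:whitehead}. We get $\Wb(P)$-equivariant maps
\begin{equation}\label{eq:two-maps}
\C[Q_{\mf{a}}]\to\C[Q_{\mf{g}^\Phi}]\to H^*B\W_0(P).
\end{equation}
The first is an isomorphism away from $t=0$ by \eqref{lemma:algebra}(2). By \eqref{lemma:algebra}(1) and \eqref{prop:local}, the second is an isomorphism at every maximal ideal of $\C[\mf{h}_1][t_i^{-1}]$. So it is an isomorphism after inverting $t_i$. This proves (2) and (3).
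\end{proof}

\begin{rem}\label{rem:natural}
The choices in the proof are $\ell$, the trivialization and the conjugating element. None is needed for the trivial bundle. All three can be pushed forward along a homomorphism $G\to G'$, and the map induced on the models is then the one given by $\pi_*G\to\pi_*G'$.

Let $\zeta$ be a gauge transformation supported in a disc, representing a $\pi_0G$-invariant class $\varepsilon\in\pi_rG$. Its pullback to $T'$ is a product of $\ell^r$ such transformations, and $H^r(T';\Z)$ is generated by $\ell^{-r}\theta_1\cdots\theta_r$. So $\zeta$ maps to the central element $\exp(\pm\varepsilon\theta_1\cdots\theta_r)$ of $U_{\mf{a}}(\Q)$.
\end{rem}

\section{The formulas in rank two}
\label{sec:rank-two}

\begin{proof}[Proof of \eqref{thm:main} and \eqref{thm:bundles}]
Let $r=2$. If $P$ is not isotrivial, some nonzero rational linear form in $t_1,t_2$ vanishes on $L_P$, and hence in $H^2B\W_0(P)$. No such form vanishes at a point of $\X$. So $\X_P$ is empty, and no $t\in\X$ has a lift $\xi$. If $P$ is isotrivial, the description of the points of $\X_{P,t}$ is given by the second map in \eqref{eq:two-maps}, and $\xi=t$ is such a point.

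It remains to write out \eqref{thm:general}. We have $\mf{a}=B_\Q^\Phi\oplus C_\Q^\Phi$, with $[y,y']=-\beta(y,y')$. Write an element of degree $1$ as $\xi=t+y-x_1\theta_1-x_2\theta_2$. Then
\begin{equation}\label{eq:square}
\tfrac12[\xi,\xi]=-\bigl(\phi(y)+t_1x_1+t_2x_2\bigr).
\end{equation}
This gives \eqref{thm:main}(2). The action of $\Delta$ on $\xi$ is the stated one.

Let $\mu=m_1\theta_1+m_2\theta_2+\nu\theta_1\theta_2$ have degree $0$, and put $mt=m_1t_1+m_2t_2$. The sign rule gives
\begin{gather*}
[\mu,t]=-\iota_t\mu=mt+\nu(t_2\theta_1-t_1\theta_2),\qquad[\mu,y]=\sum_i\beta(y,m_i)\theta_i,\\
[\mu,\mu']=\bigl(\beta(m_1,m_2')-\beta(m_2,m_1')\bigr)\theta_1\theta_2 .
\end{gather*}
So $\exp(\ad\mu)$ sends $y$ to $y+mt$, and
\[
x_1\mapsto x_1-\beta(y+\tfrac12mt,m_1)-\nu t_2,\qquad x_2\mapsto x_2-\beta(y+\tfrac12mt,m_2)+\nu t_1 .
\]
Now use the coordinates
\[
(m_1,m_2,n)=\exp(n\theta_1\theta_2)\exp(m_2\theta_2)\exp(m_1\theta_1),
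\]
for which $\nu=n-\frac12\beta(m_1,m_2)$. Substituting this gives \eqref{thm:main}(3). The product $\mu+\mu'+\frac12[\mu,\mu']$ becomes the group law in \eqref{thm:main}(1). The element $A^{-1}$ acts by $\theta_1\mapsto a\theta_1+b\theta_2$ and $\theta_2\mapsto c\theta_1+d\theta_2$, so it multiplies $\nu$ by $\det A$. Converting from $\nu$ to $n$ gives the last formula in \eqref{thm:main}(1). This proves \eqref{thm:bundles}, and proves \eqref{thm:main}(1) modulo torsion.

For the integral statement, the proof of \eqref{prop:trivial} gives a natural bijection
\[
B\times B\times C\to\pi_0\Map(\Sigma,G_0),\qquad(m_1,m_2,n)\mapsto\langle n\rangle_{\{1,2\}}\langle m_2\rangle_{\{2\}}\langle m_1\rangle_{\{1\}}.
\]
It is equivariant for $\pi_0G$, and $\ch$ takes it to the coordinates just used. Each of the two formulas in (1) is natural in $G_0$, and involves finitely many elements of $B$ and $C$. So it suffices to check them when $BG_0$ is a finite wedge of $2$-spheres and $3$-spheres. In that case $B$ and $C$ are torsion free, so $\ch$ is injective, and the formulas follow from their rational versions.
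\end{proof}

\end{document}
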